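# Well-posedness and ill-posedness of the fully nonlinear Boussinesq equations for water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial value problem for the fully nonlinear Boussinesq equations of Wei, Kirby, Grilli, and Subramanya, including the version with a moving reference level on which the coastal wave model FUNWAVE-TVD is based. For a fixed reference level we prove well-posedness over a variable bottom, uniformly in the small shallowness parameter $\delta$, under a sharp condition on the depth of the troughs. With Chen's vorticity terms, the solution approximates the full water wave solution with an error $O(\delta^4)$. The same well-posedness and error estimate hold for a moving level in one dimension or over a flat bottom. In two dimensions, however, the equations of FUNWAVE-TVD are ill-posed over every non-flat bottom and for every $\delta>0$. They conceal a backward heat equation, and generic Sobolev data admit no local solution, even if a loss of derivatives is allowed.

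## 1. Introduction

We are interested in the solvability of a family of equations widely used to compute nearshore waves and tsunamis. Let $x\in\mathbf R^n$, $n=1,2$, be the horizontal coordinates. In nondimensional variables the water occupies the region $-h(x)<z<\eta(x,t)$, its depth is $H=h+\eta$, and $\delta$ is the ratio of the typical depth to the typical wavelength. We assume throughout that $h-1\in H^\infty(\mathbf R^n)$ and $\inf h>0$. Neither $\eta$ nor $h-1$ is assumed to be small.

O. Nwogu [21] improved the dispersion relation of the Boussinesq equations by taking as unknown the horizontal velocity $u$ at a reference level inside the water. G. Wei, J. T. Kirby, S. T. Grilli, and R. Subramanya [23] extended his model to the strongly nonlinear regime. A. B. Kennedy et al. [12] allowed the level to move with the surface, and Q. Chen [6] corrected the terms involving the vertical vorticity. We write the reference level as
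$$
z_r=-h+\theta,\qquad \theta=\sigma h+\beta\eta,
$$
with constants $0\le\sigma<1$ and $\beta\in\mathbf R$, and put
$$
W(z)=\nabla\cdot(hu)+z\nabla\cdot u,\qquad u_2(z)=\int_z^{z_r}\nabla W(z')\,dz',\qquad \bar u_2=\frac1H\int_{-h}^{\eta}u_2(z)\,dz,
$$
$$
G=(\nabla W)(z_r),\qquad \omega=\operatorname{curl}u,\qquad \omega_2=\nabla z_r\times G .
$$
The equations are
$$
\begin{cases}
\partial_t\eta+\nabla\cdot\bigl(H(u+\delta^2\bar u_2)\bigr)=0,\\
\partial_tu+(u\cdot\nabla)u+\nabla\eta+\delta^2(V_1+V_2+\kappa V_3)=0,
\end{cases}\tag{1.1}
$$
where $\kappa\in\{0,1\}$ and
$$
V_1=\partial_t\bigl(u_2(0)\bigr)-\nabla\!\int_0^\eta\partial_tW\,dz,\quad
V_2=\nabla\Bigl(u\cdot u_2(\eta)+\frac12W(\eta)^2\Bigr),\quad
V_3=\omega\,\bar u_2^{\perp}+\omega_2u^\perp .
$$
The original model [23] has $\beta=\kappa=0$ and $\sigma\simeq0.47$. The equations of FUNWAVE-TVD, as stated by F. Shi et al. [22], have $\kappa=1$ and $\sigma=\beta=0.47$. We write $U=(\eta,u)$ and impose
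$$
U=U_0\quad\text{at } t=0. \tag{1.2}
$$

Much is known about related models. Weakly nonlinear Boussinesq systems were studied by J. L. Bona, M. Chen, and J.-C. Saut [3] and justified by J. L. Bona, T. Colin, and D. Lannes [4]. For the Green–Naghdi equations we refer to Y. A. Li [16], B. Alvarez-Samaniego and D. Lannes [1, 2], S. Israwi [11], and V. Duchêne and S. Israwi [7], and for a fully dispersive variant to L. Emerald and M. O. Paulsen [8]. These results do not cover (1.1). Over a variable bottom the Green–Naghdi equations do not belong to this family (see F. Chazel, D. Lannes, and F. Marche [5]), and the operator acting on $\partial_tu$ in (1.1) is not symmetric.

For (1.1) itself, the stability results that we know are linear or numerical. F. Løvholt and G. Pedersen [17] found instabilities of the rest state over steep bottoms for several Boussinesq models. P. A. Madsen and D. R. Fuhrman [18] traced breakdowns of Boussinesq computations to a short wave instability under deep troughs; see also J. T. Kirby [13]. To our knowledge, it has remained open whether (1.1)–(1.2) is solvable in Sobolev spaces and whether its solutions approximate water waves.

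In this paper we answer these questions. For a fixed level and small $\delta$ both answers are affirmative as long as $H>\sqrt3\,\theta$, and solutions generically fail to exist once a trough passes this threshold. A moving level with $\sigma=\beta<1/\sqrt3$ satisfies the condition automatically, and it does cure the problem in one dimension and over a flat bottom. Over a two-dimensional non-flat bottom it creates a stronger instability, which appears to be new. Its growth rate is proportional to the square of the wavenumber, and it occurs for arbitrarily small waves and slopes.

The paper is organized as follows. Section 2 contains the main results and Section 3 explains the mechanism behind them. In Section 4 we reduce (1.1) to a first order system with a real symbol. In Section 5 we derive uniform estimates and construct the solution. Section 6 compares the model with the water wave equations, and Section 7 proves the nonexistence theorems.

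**Notation.** The norms of $L^2$, $H^l$, and $L^\infty$ are $\|\cdot\|$, $\|\cdot\|_l$, and $|\cdot|_\infty$, where $\|f\|_l^2=\sum_{|\alpha|\le l}\|\partial^\alpha f\|^2$ for integers $l\ge 0$. The $L^2$ inner product is $(\cdot,\cdot)$. We put $a^\perp=(-a_2,a_1)$, $a\times b=a^\perp\cdot b$, and $\operatorname{curl}u=\nabla\times u$. If $n=1$, all terms containing $\perp$, $\times$, or $\operatorname{curl}$ are absent.

## 2. Main results

The positive results concern three cases:

- (A) $n=2$ and $\beta=0$;
- (B) $n=1$;
- (C) $n=2$ and $h\equiv1$.

We put $\varepsilon=1$ in cases (A) and (B), and $\varepsilon=0$ in case (C). The space $X^l$ is defined by the norm
$$
\|U\|_{X^l}=\|\eta\|_l+\|u\|_l+\varepsilon\delta\|\nabla u\|_l+\delta^2\|\nabla(\nabla\cdot u)\|_l ,
$$
and $\|u\|_{X^l}$ means $\|(0,u)\|_{X^l}$. The condition on the troughs is
$$
H\ge c_0,\qquad H^2-3\theta^2\ge c_0\qquad\text{on }\mathbf R^n. \tag{2.1}
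$$

**Theorem 2.1.** *Assume one of* (A)–(C). *Let $M_0,c_0>0$ and let $m\ge4$ be an integer. There exist $T_1,\delta_1,C>0$ with the following property. If $0<\delta\le\delta_1$, $\|U_0\|_{X^m}\le M_0$, and $U_0$ satisfies* (2.1), *then* (1.1)–(1.2) *has a unique solution in $L^\infty(0,T_1;X^m)\cap W^{1,\infty}(0,T_1;X^{m-1})$. It satisfies* (2.1) *with $c_0/2$ in place of $c_0$, and*
$$
\|U(t)\|_{X^m}+\|\partial_tU(t)\|_{X^{m-1}}+\|\partial_t^2U(t)\|_{X^{m-2}}\le C .
$$
*Any two such solutions satisfy $\|U(t)-\tilde U(t)\|_{X^{m-1}}\le C\|U_0-\tilde U_0\|_{X^{m-1}}$.*

Next we compare (1.1) with the full water wave equations
$$
\partial_t\eta=\Lambda\phi,\qquad
\partial_t\phi+\eta+\frac12|\nabla\phi|^2-\delta^2\frac{(\Lambda\phi+\nabla\eta\cdot\nabla\phi)^2}{2(1+\delta^2|\nabla\eta|^2)}=0. \tag{2.2}
$$
Here $\Lambda\phi=(\delta^{-2}\partial_z\Phi-\nabla\eta\cdot\nabla\Phi)|_{z=\eta}$, where $\delta^2\Delta\Phi+\partial_z^2\Phi=0$ in the water, $\Phi=\phi$ on the surface, and $\partial_z\Phi+\delta^2\nabla h\cdot\nabla\Phi=0$ on the bottom. To a solution of (2.2) we associate $U^{\rm WW}=(\eta,u^{\rm WW})$ by
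$$
u^{\rm WW}=\nabla\phi+\delta^2(\nabla\Phi_1)(z_r),\qquad
\Phi_1(z)=\int_z^\eta\bigl(\nabla\cdot(h\nabla\phi)+z'\Delta\phi\bigr)\,dz'. \tag{2.3}
$$
This is the two-term expansion of the horizontal velocity at the reference level.

**Theorem 2.2.** *Assume one of* (A)–(C) *and let $m\ge4$. There is an integer $N$ such that, for any $M,c_0,T>0$, there exist $\delta_*,C>0$ with the following property. Let $0<\delta\le\delta_*$, and let $(\eta,\phi)$ solve* (2.2) *on $[0,T]$ and satisfy* (2.1) *and $\|(\eta,\nabla\phi)\|_N\le M$ there. Then the solution of* (1.1) *with $U_0=U^{\rm WW}(0)$ exists on the whole interval $[0,T]$. If $\kappa=1$, or $n=1$, or $z_r$ is constant, then*
$$
\|U(t)-U^{\rm WW}(t)\|_{X^m}\le C\delta^4\qquad\text{for }0\le t\le T .
$$
*In the other cases the estimate holds with $\delta^2$ in place of $\delta^4$.*

**Remark 2.1.** For sufficiently regular data of positive depth and small $\delta$, solutions of (2.2) with $M$ and $T$ independent of $\delta$ are provided by [1], T. Iguchi [9], and D. Lannes [14, Chapter 4].

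We turn to the negative results, in which $\delta$ is fixed. Let $\mathscr S_s$ be the set of data for which (1.1)–(1.2) has a solution in $W^{2,\infty}(0,T;H^s)$ for some $T>0$. Theorem 2.1 with $m=s+2$ shows that $\mathscr S_s$ contains all data in $H^{s+4}$ satisfying its hypotheses. In the next two theorems the integer $\ell\ge0$ is an arbitrary loss of derivatives. Recall that a set is *meagre* if it is a countable union of nowhere dense sets.

**Theorem 2.3.** *Let $\beta=0$ and $M_0,c_0>0$. There exist $\delta_2>0$ and, for each $\ell$, an integer $s_0$ such that the following holds for $0<\delta\le\delta_2$ and $s\ge s_0$. The data in $\mathscr S_s\cap H^{s+\ell}$ satisfying*
$$
\|U_0\|_{X^3}<M_0,\qquad \inf(H-\theta)>c_0,\qquad \sup(3\theta^2-H^2)>c_0 \tag{2.4}
$$
*form a meagre subset of $H^{s+\ell}$. Here $X^3$ is taken with $\varepsilon=1$.*

Thus the number $3$ in (2.1) is sharp. For $\sigma=0.47$ the critical elevation is $\eta\simeq-0.186\,h$.

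**Theorem 2.4.** *Let $n=2$, $\beta\ne0$, and $(\sigma,\beta)\ne(\frac13,\frac13)$, and suppose that $h$ is not constant. For each $\ell$ there is an integer $s_0$ such that, for every $\delta>0$ and $s\ge s_0$, the set $\mathscr S_s\cap H^{s+\ell}$ is meagre in $H^{s+\ell}$.*

**Remark 2.2.** (1) Cases (A)–(C) and Theorem 2.4 cover every choice of dimension, bottom, and parameters except $\sigma=\beta=\frac13$ over a two-dimensional non-flat bottom. We do not treat that case.

(2) Theorem 2.4 concerns the differential equations. The growth rate (7.4) has a small coefficient, so the instability need not be visible on a fixed mesh with numerical dissipation.

Theorems 2.1 and 2.2 are proved in Sections 5 and 6, and Theorems 2.3 and 2.4 in Section 7.

## 3. Strategy of the proofs

Put $B=\nabla\cdot u$, $g=\nabla(\nabla h\cdot u)+B\nabla h$, and
$$
b_1=\frac{H^2-\theta^2}2,\qquad b_2=H-\theta,\qquad c_1=\frac{\theta^2}2-\frac{H^2}6,\qquad c_2=\theta-\frac H2 .
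$$
Since $W(z)=(h+z)B+\nabla h\cdot u$, we have
$$
u_2(\eta)=-b_1\nabla B-b_2g,\qquad \bar u_2=c_1\nabla B+c_2g,\qquad G=\theta\nabla B+g. \tag{3.1}
$$
In particular, (1.1) is polynomial in the unknowns and their derivatives.

Over a flat bottom, the linearization around a constant elevation and $u=0$ is
$$
\partial_t\zeta+H(1+\delta^2c_1\Delta)\nabla\cdot v=0,\qquad
\partial_t\bigl(v-\delta^2b_1\nabla(\nabla\cdot v)\bigr)+\nabla\zeta=0 .
$$
At wavenumber $k$ the squared phase speed is $H(1-c_1\delta^2k^2)/(1+b_1\delta^2k^2)$. Under (2.1) it lies between two positive constants, uniformly in $\delta k$. The two wave speeds therefore stay away from the speed $0$ of the vorticity mode.

For the nonlinear problem, the bottom couples these three modes at the highest order, because the mass equation contains $\delta^2\Delta(\nabla h\cdot u)$. We will show that in suitable variables the coupling is of first order, of size $O(\delta)$, and real. Strict hyperbolicity then persists and gives a symmetrizer.

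If the level moves, the vorticity equation governs $\omega+\delta^2\omega_2$, and $\omega_2$ contains $\beta\nabla\eta\times G$. The rotational part of $u$ is then only as regular as $\eta$. This is harmless when $\nabla h=0$. Otherwise $\Delta(\nabla h\cdot u)$ acts on $\eta$ as a second order operator of indefinite sign, which is the source of Theorem 2.4.

## 4. Reduction to a first order system

In Sections 4–6 we assume one of (A)–(C). For an integer $m\ge3$ let
$$
\mathscr U_m=\{U:\ \|U\|_{X^m}\le M,\ \ H^2-\theta^2\ge c_0\}.
$$
Constants may depend on $m,M,c_0,h,\sigma,\beta$, and $\delta\le1$ is taken small depending on the same quantities. As in T. Iguchi's analysis [10] of the Isobe–Kakinuma model, we first control the time derivative by an elliptic estimate uniform in $\delta$, and then treat it as part of the coefficients.

Write $(\dot\eta,\dot u)$ for $\partial_tU$ and put $F=H(u+\delta^2\bar u_2)$. Differentiating under the integral sign gives
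$$
V_1=\beta\dot\eta\,G-\nabla(b_1\nabla\cdot\dot u+b_2\nabla h\cdot\dot u)-(\theta\nabla\cdot\dot u+\nabla h\cdot\dot u)\nabla z_r .
$$
Hence (1.1) is equivalent to
$$
\dot\eta+Q_1=0,\qquad \dot u+Q_2=0, \tag{4.1}
$$
where $Q_1=\nabla\cdot F$ and
$$
\begin{aligned}
Q_2&=(u\cdot\nabla)u+\nabla\Pi-\delta^2(\theta\nabla\cdot\dot u+\nabla h\cdot\dot u)\nabla z_r-\beta\delta^2G\,\nabla\cdot F+\kappa\delta^2V_3,\\
\Pi&=\eta+\delta^2u\cdot u_2(\eta)+\tfrac12\delta^2W(\eta)^2-\delta^2(b_1\nabla\cdot\dot u+b_2\nabla h\cdot\dot u).
\end{aligned}
$$
In case (A) we also use the consequence
$$
\delta\operatorname{curl}\dot u+Q_3=0, \tag{4.2}
$$
where $Q_3=\delta\operatorname{curl}Q_2$ is given by
$$
Q_3=\nabla\cdot\bigl\{\delta\omega(u+\kappa\delta^2\bar u_2)+\kappa\delta^3\omega_2u\bigr\}
+\delta^3\nabla z_r\times\nabla(\theta\nabla\cdot\dot u+\nabla h\cdot\dot u).
$$

Introduce
$$
Y=(\eta,\ u,\ \delta B,\ \delta^2\nabla B,\ \varepsilon\delta\nabla u,\ \delta^2\nabla\cdot\dot u,\ \varepsilon\delta^2\dot u).
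$$
Since $\delta|\xi|\le1+\delta^2|\xi|^2$, we have $\|Y\|_l\le C(\|U\|_{X^l}+\|\dot u\|_{X^{l-1}})$ for $l\ge1$. By (3.1), and since $\nabla h=0$ when $\varepsilon=0$, each of $Q_1,Q_2,Q_3$ has the form
$$
Q(Y)=P_0(x,Y)+\sum_{j=1}^nP_j(x,Y)\partial_jY,\qquad P_0(x,0)=0 .
$$
The $P_j$ are polynomials in $Y$ whose coefficients are bounded, with all their derivatives, uniformly in $\delta$. If $Y$ and $\tilde Y$ are bounded in $H^m$, $1\le l\le m$, and $|\alpha|\le l$, the usual product and commutator estimates give
$$
\|Q(Y)-Q(\tilde Y)\|_{l-1}\le C\|Y-\tilde Y\|_l, \tag{4.3}
$$
$$
\Bigl\|\partial^\alpha\bigl(Q(Y)-Q(\tilde Y)\bigr)-\sum_{j=1}^nP_j(x,Y)\partial_j\partial^\alpha(Y-\tilde Y)\Bigr\|
\le C(1+\|\tilde Y\|_{l+1})\|Y-\tilde Y\|_l. \tag{4.4}
$$

The operator acting on $\dot u$ in (4.1) is
$$
\mathscr Tv=v-\delta^2\nabla(b_1\nabla\cdot v+b_2\nabla h\cdot v)-\delta^2(\theta\nabla\cdot v+\nabla h\cdot v)\nabla z_r .
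$$
Let $Z^l$ be the space with norm $\|f\|_l+\varepsilon\delta\|\operatorname{curl}f\|_l$.

**Lemma 4.1.** *For $U\in\mathscr U_m$ and $0\le l\le m-1$, the operator $\mathscr T:X^l\to Z^l$ is invertible, and its inverse is bounded uniformly in small $\delta$.*

**Proof.** First consider $\mathscr T_0v=v-\delta^2\nabla(b_1\nabla\cdot v)$. Taking the inner product with $v$ shows that it is injective. A solution of $\mathscr T_0v=f$ is $v=f+\delta^2\nabla\pi$, where
$$
b_1^{-1}\pi-\delta^2\Delta\pi=\nabla\cdot f .
$$
The Lax–Milgram theorem gives $\pi$, with $\delta\|\pi\|+\delta^2\|\pi\|_1\le C\|f\|$. For $1\le|\alpha|\le l$ we have $\|[\partial^\alpha,b_1^{-1}]\pi\|\le C\|\pi\|_{l-1}$. Induction on $l$ therefore yields $\delta\|\pi\|_l+\delta^2\|\pi\|_{l+1}\le C\|f\|_l$. Since $\nabla\cdot v=\pi/b_1$ and $\operatorname{curl}v=\operatorname{curl}f$, we obtain $\|v\|_{X^l}\le C\|f\|_{Z^l}$.

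Next, $\|(\mathscr T-\mathscr T_0)v\|_l\le C\delta^2(\varepsilon\|v\|_{l+1}+\|\nabla\cdot v\|_l)$. The curl is needed only in case (A). There $\theta$ and $z_r$ are smooth, so that
$$
\delta\|\operatorname{curl}(\mathscr T-\mathscr T_0)v\|_l\le C\delta^3(\|v\|_{l+1}+\|\nabla\cdot v\|_{l+1}).
$$
Thus $\mathscr T-\mathscr T_0:X^l\to Z^l$ has norm $O(\delta)$, and a Neumann series completes the proof. $\square$

Consequently (4.1) can be solved for the time derivative:
$$
\partial_tU=\mathscr G(U).
$$
We put $\mathscr G(0)=0$, and from now on $Y$ is evaluated with $(\dot\eta,\dot u)=\mathscr G(U)$. For two states we have $\mathscr T(\dot u-\dot{\tilde u})=Q_2(\tilde U,\dot{\tilde u})-Q_2(U,\dot{\tilde u})$. Hence Lemma 4.1 and (4.3) give, for $U,\tilde U\in\mathscr U_m$ and $1\le l\le m$,
$$
\begin{gathered}
\|\mathscr G(U)\|_{X^{m-1}}+\|Y\|_m\le C\|U\|_{X^m},\\
\|\mathscr G(U)-\mathscr G(\tilde U)\|_{X^{l-1}}+\|Y-\tilde Y\|_l\le C\|U-\tilde U\|_{X^l}.
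\end{gathered}\tag{4.5}
$$
In particular $Y$ is bounded in $W^{1,\infty}$. Moreover $\nabla u$, $\delta\nabla B$, $\dot u$, and $\delta\nabla\cdot\dot u$ are bounded in $H^{m-1}\subset L^\infty$. Therefore
$$
\text{all components of $Y$ other than $\eta$ and $u$ are $O(\delta)$ in $L^\infty$.} \tag{4.6}
$$

We recall the facts from paradifferential calculus that we need; see G. Métivier [20, Chapters 5 and 6]. For $j=0,1$, let $\Gamma^\mu_j$ be the class of matrix symbols satisfying $\|\partial_\xi^\gamma A(\cdot,\xi)\|_{W^{j,\infty}}\le C_\gamma|\xi|^{\mu-|\gamma|}$ for $|\xi|\ge\frac12$. Let $T_A$ be the associated paradifferential operator, with low frequencies cut off.

- (P1) If $A\in\Gamma^\mu_0$, then $T_A$ has order $\mu$, that is, it maps $H^s$ to $H^{s-\mu}$ for all $s$.
- (P2) If $A\in\Gamma_1^\mu$ and $A'\in\Gamma_1^{\mu'}$, then $T_AT_{A'}-T_{AA'}$ has order $\mu+\mu'-1$, and $T_A^*-T_{A^*}$ has order $\mu-1$.
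- (P3) If $c\in W^{1,\infty}$, then $(c-T_c)\partial_j$ is bounded on $L^2$.

The bounds depend on finitely many seminorms of the symbols.

We now choose the variables. Put
$$
k=|\xi|,\qquad \nu=\xi/k,\qquad \rho=(1+\delta^2k^2)^{1/2},\qquad \tau=\delta k/\rho .
$$
The symbols $\rho^{-1}$ and $\tau$ have order $0$ uniformly in $\delta$, and $\rho^{-2}+\tau^2=1$. Define $\mathscr KU=(\eta,p,q)$ by
$$
\hat u=\rho^{-2}\hat p\,\nu+i\rho^{-1}\hat q\,\nu^\perp\ \text{ in case (A)},\qquad
\hat u=\rho^{-2}\hat p\,\nu+\hat q\,\nu^\perp\ \text{ in cases (B), (C)}.
$$
If $n=1$, the component $q$ and the third row and column of all matrices are omitted. The norms $\|\mathscr KU\|_l$ and $\|U\|_{X^l}$ are uniformly equivalent. Furthermore,
$$
Y=E_0(D)\mathscr KU+E_{-1}(D)\mathscr K\mathscr G(U), \tag{4.7}
$$
where $E_0$ and $E_{-1}$ are bounded Fourier multipliers of orders $0$ and $-1$, uniformly in $\delta$. Finally put
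$$
\mu_0=\rho^{-2}+b_1\tau^2,\qquad \mu_1=H(\rho^{-2}-c_1\tau^2),\qquad
\mathsf M_0=\begin{pmatrix}0&\mu_1&0\\ \mu_0^{-1}&0&0\\0&0&0\end{pmatrix}.
$$

**Lemma 4.2.** *For $U\in\mathscr U_m$ there is a real symbol $\mathsf M=\mathsf M[U]$, bounded in $\Gamma^1_1$, such that*
$$
|\mathsf M-(u\cdot\xi)I-k\mathsf M_0|\le C\delta k \tag{4.8}
$$
*and, for $|\alpha|\le l$,*
$$
\bigl\|\partial^\alpha\mathscr K\bigl(\mathscr G(U)-\mathscr G(\tilde U)\bigr)+iT_{\mathsf M}\partial^\alpha\mathscr K(U-\tilde U)\bigr\|\le C\|U-\tilde U\|_{X^l}. \tag{4.9}
$$
*Here either $1\le l\le m-1$ and $\tilde U\in\mathscr U_m$, or $l=m$ and $\tilde U\in\mathscr U_{m+1}\cup\{0\}$. The map $U\mapsto\mathsf M[U]$ is Lipschitz from the $X^{m-1}$ norm to $\Gamma^1_0$.*

**Proof.** Put
$$
w=(\zeta,p,q)=\partial^\alpha\mathscr K(U-\tilde U),\qquad \dot w=\partial^\alpha\mathscr K(\mathscr G(U)-\mathscr G(\tilde U)).
$$
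We call a term *negligible* if its $L^2$ norm is at most $C\|U-\tilde U\|_{X^l}$. By (4.5), $\|w\|+\|\dot w\|_{-1}$ obeys this bound.

Apply $\partial^\alpha$ to the differences of (4.1), and of (4.2) in case (A), for the two states. By (4.4) and (4.7), each $Q$ may be replaced by $\sum_jP_j(x,Y)\partial_j(E_0w+E_{-1}\dot w)$. We then form three scalar equations:

- the first equation of (4.1);
- $\nu(D)\cdot$ applied to the second equation;
- in case (C), $\nu^\perp(D)\cdot$ applied to the second equation; in case (A), $-i\rho^{-1}\nu^\perp(D)\cdot$ applied to the second equation, minus $\tau(D)$ applied to (4.2).

All these multipliers have order $0$. By (P2) and (P3),
$$
T_{A_0}\dot w+iT_{A_1}w\quad\text{is negligible}, \tag{4.10}
$$
where $A_0$ and $A_1$ are found by freezing the coefficients $P_j$ and replacing $\nabla$ by $i\xi$. By (P1) we may delete terms of class $\Gamma_0^{-1}$ from $A_0$ and terms of class $\Gamma^0_0$ from $A_1$.

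The terms that we delete are bounded coefficients times symbols of order $0$ times one of
$$
\frac{\delta k}{\rho},\quad\frac{\delta^2k^2}{\rho^2}\quad\text{in }A_1,\qquad\qquad \frac{\delta^2k}{\rho^2}\quad\text{in }A_0 .
$$
For the coefficients $\delta^2u_2(\eta)$, $\delta^2\bar u_2$, and $\delta\omega$, the required factor $\delta$ comes from (4.6).

To display the result, write $f_\perp=\nu^\perp\cdot\nabla f$ for a scalar function $f$, and abbreviate $(z_r)_\perp$ to $z_\perp$. Put $a=\partial\Pi/\partial\eta$, $\mathsf Dp=\dot p+i(u\cdot\xi)p$, and $\mathsf D_\kappa p=\dot p+i\kappa(u\cdot\xi)p$, and similarly for $q$. In case (A) the rows of $A_0\dot w+iA_1w$ are
$$
\begin{aligned}
&\dot\zeta+i(\partial_\eta F\cdot\xi)\zeta+ik\mu_1p-i\delta k\tau Hc_2h_\perp q,\\[1ex]
&\mu_0\mathsf Dp+iak\zeta+\delta\tau b_2h_\perp\mathsf Dq,\\[1ex]
&\mathsf Dq-\tau^2z_\perp(\delta\tau\theta\,\mathsf D_\kappa p+\delta^2h_\perp\mathsf D_\kappa q)\\
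&\qquad+i\kappa\bigl\{\tau^2\delta^2(\bar u_2\cdot\xi)q+\tau^2\delta\omega k(\tau c_1p+\delta c_2h_\perp q)-\tau\delta^3\omega(\partial_\eta\bar u_2\cdot\xi)\zeta\bigr\}.
\end{aligned}
$$
In cases (B) and (C) the first row is $\dot\zeta+iL$, with $L=(\partial_\eta F\cdot\xi)\zeta+k\mu_1p$. With $v=\rho^{-2}p\nu+q\nu^\perp$, the other rows are the components along $\nu$ and $\nu^\perp$ of
$$
\begin{aligned}
&\mathsf Dv+b_1\tau^2\nu\,\mathsf Dp+i\xi\bigl(a\zeta+\delta^2u_2(\eta)\cdot v\bigr)
-i\beta\delta^2\bigl\{(\theta\nabla\cdot\dot u+\nabla h\cdot\dot u)\xi\zeta+GL\bigr\}\\
&\qquad+i\kappa\delta^2\bigl\{(\xi\times v)\bar u_2^\perp+\beta(\xi\times G)\zeta u^\perp\bigr\}.
\end{aligned}
$$

In every case $A_0\in\Gamma^0_1$ and $A_1\in\Gamma^1_1$ are real and polynomial in $Y$. By (4.6) we have $a=1+O(\delta)$, $\partial_\eta F=u+O(\delta)$, and
$$
A_0=\operatorname{diag}(1,\mu_0,1)+O(\delta),\qquad
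A_1=\operatorname{diag}(1,\mu_0,1)\bigl((u\cdot\xi)I+k\mathsf M_0\bigr)+O(\delta k).
$$
Since $\mu_0\ge\min\{1,c_0/2\}$, we can define $\mathsf M=A_0^{-1}A_1$, which satisfies (4.8). Applying $T_{A_0^{-1}}$ to (4.10) and using (P2) gives (4.9). The last assertion follows from (4.5) and $|Y-\tilde Y|_\infty\le C\|Y-\tilde Y\|_{m-1}$. $\square$

## 5. Uniform estimates

In this section we prove Theorem 2.1. Let $U\in\mathscr U_m$ satisfy (2.1). Then $\mu_0$ and $\mu_1$ lie between two positive constants, so the eigenvalues $0$ and $\pm(\mu_1/\mu_0)^{1/2}$ of $\mathsf M_0$ are uniformly separated.

By (4.8), for small $\delta$ the matrix $k^{-1}\mathsf M-(u\cdot\nu)I$ has exactly one eigenvalue in a small disc around each of them. The matrix is real, so these eigenvalues are real. Let $\mathsf P_j$ be the spectral projections and put
$$
\mathsf S=\sum_j\mathsf P_j^{\rm T}\mathsf P_j .
$$
Then $\mathsf S\ge\frac13I$ and $\mathsf S\mathsf M$ is real and symmetric. By the Cauchy formula for $\mathsf P_j$, the symbol $\mathsf S$ is bounded in $\Gamma^0_1$, and $U\mapsto\mathsf S$ is Lipschitz from the $X^{m-1}$ norm to $\Gamma^0_0$.

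Fix an even function $\chi\in C_c^\infty(\{|\xi|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le\frac12$. Put $J_\iota=\chi(\iota D)$ for $0\le\iota\le1$, so that $J_0=I$.

**Lemma 5.1.** *Let $\mathsf M$ and $\mathsf S$ be associated with a path in $\mathscr U_m$ which satisfies* (2.1) *and has Lipschitz constant at most $M'$ in $X^{m-1}$. For $l\ge1$ and $w\in L^\infty(0,T;H^l)\cap W^{1,\infty}(0,T;H^{l-1})$ put*
$$
E(t)=\sum_{|\alpha|\le l}\operatorname{Re}(T_{\mathsf S}\partial^\alpha w,\partial^\alpha w),\qquad
f_\alpha=\partial_t\partial^\alpha w+iJ_\iota T_{\mathsf M}J_\iota\partial^\alpha w .
$$
*Then, uniformly in $\iota$ and $\delta$,*
$$
\tfrac15\|w\|_l^2-C\|w\|_{l-1}^2\le E\le C\|w\|_l^2, \tag{5.1}
$$
$$
E(t)\le E(0)+C(1+M')\int_0^t\Bigl(\|w\|_l^2+\sum_{|\alpha|\le l}\|f_\alpha\|^2\Bigr)dt'. \tag{5.2}
$$

**Proof.** Write $\mathsf S=\frac14I+\mathsf R^2$ with $\mathsf R\in\Gamma^0_1$ symmetric. Then (5.1) follows from (P1), (P2), and interpolation.

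The symbol $\chi(\iota\xi)^2\mathsf S\mathsf M$ is real and symmetric. By (P2), the operator $i(T_{\mathsf S}+T_{\mathsf S}^*)J_\iota T_{\mathsf M}J_\iota$ is therefore skew-symmetric up to a uniformly bounded operator on $L^2$. Also $T_{\mathsf S}$ is Lipschitz in $t$ in the operator norm. Differentiating $E$ gives (5.2) when $w$ is smooth in $x$.

For general $w$, apply this to $J_{\iota'}w$. The commutator $[J_{\iota'},T_{\mathsf M}]$ is uniformly bounded on $L^2$, so we may let $\iota'\to0$. $\square$

**Lemma 5.2.** *Let $U$ be a path as in Lemma* 5.1, *and let $\tilde U$ be a path in $\mathscr U_m$ which is Lipschitz in $X^{m-1}$. Put $f=\partial_tU-\mathscr G(U)$ and $\tilde f=\partial_t\tilde U-\mathscr G(\tilde U)$. Then, for $1\le l\le m-1$,*
$$
\|(U-\tilde U)(t)\|_{X^l}\le Ce^{Ct}\Bigl(\|(U-\tilde U)(0)\|_{X^l}+\sup_{[0,t]}\|f-\tilde f\|_{X^l}\Bigr),
$$
*where $C$ also depends on $M'$. If $\tilde U$ takes values in $\mathscr U_{m+1}$, this holds for $l=m$ as well.*

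**Proof.** Take $w=\mathscr K(U-\tilde U)$ and $\iota=0$. By (4.9) and (4.5), both $\|f_\alpha\|$ and $\|\partial_tw\|_{l-1}$ are bounded by $C(\|w\|_l+\|f-\tilde f\|_{X^l})$. By (5.1), $E+C\|w\|_{l-1}^2$ is equivalent to $\|w\|_l^2$. The assertion follows from (5.2) and Gronwall's inequality. $\square$

**Proof of Theorem 2.1.** Let $M>M_0$ be a constant to be chosen. For small $\iota>0$ consider
$$
\partial_tU=J_\iota\mathscr G(J_\iota U),\qquad U(0)=U_0 .
$$
By (4.5) this is an ordinary differential equation in $X^m$ with a locally Lipschitz right-hand side. We follow its solution as long as $t\le1$, $\|U\|_{X^m}\le M$, and (2.1) holds with $c_0/2$. For small $\iota$, the path $J_\iota U$ then satisfies (2.1) with $c_0/4$. Below, $C_0$ denotes constants independent of $M$, and $C$ denotes constants that may depend on $M$.

By (4.5) we have $\|\partial_tU\|_{X^{m-1}}\le C$. Apply Lemma 5.1 to the path $J_\iota U$, with $w=\mathscr KU$ and $l=m$. Estimate (4.9) with $\tilde U=0$ gives $\|f_\alpha\|\le C$, and hence $E(t)\le C_0+Ct$. We also have
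$$
\|w(t)\|_{m-1}\le C_0+Ct,\qquad \|T_{\mathsf S(t)}-T_{\mathsf S(0)}\|_{L^2\to L^2}\le Ct .
$$
The constants in (5.1) for the symbol $\mathsf S(0)$ are independent of $M$. Using (5.1) for that symbol, we obtain
$$
\|U(t)\|_{X^m}^2\le C_0+Ct,\qquad |\eta(t)-\eta(0)|_\infty\le Ct .
$$
Choose first $M$ with $M^2>2C_0$, and then $\delta_1$ and $T_1$ small. By continuity, the solution $U^\iota$ exists on $[0,T_1]$ and satisfies the assumed bounds there.

By (4.5), $\|\partial_tU^\iota-\mathscr G(U^\iota)\|_{X^1}\le C\iota$. Lemma 5.2 shows that $U^\iota$ converges in $C([0,T_1];X^1)$ as $\iota\to0$, and therefore in $C([0,T_1];X^{m-1})$ by interpolation. The limit solves (1.1)–(1.2) and is bounded by $M$ in $X^m$. The bounds on the time derivatives follow from (4.5), and the Lipschitz dependence follows from Lemma 5.2.

It remains to prove uniqueness. Any other solution in the stated class is continuous in $X^{m-1}$. If it agrees with $U$ at some time, then for a short time afterwards it lies in $\mathscr U_{m-1}$, with constants $2M$ and $c_0/4$. Since $m-1\ge3$, we may choose $\delta_1$ so that Lemmas 4.1 and 5.2 apply to this set too. The two solutions then continue to agree. $\square$

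## 6. Consistency and rigorous justification

In this section we prove Theorem 2.2. We use the shallow water expansion of the Dirichlet-to-Neumann map given in [1, Section 3] and [14, Section 3.6]. It states that for each $l$ there is $N$ such that $\|(\eta,\nabla\phi)\|_N\le M$ and $H\ge c_0$ imply
$$
\Bigl\|\Lambda\phi+\nabla\cdot\int_{-h}^\eta(\nabla\phi+\delta^2\nabla\Phi_1)\,dz\Bigr\|_l\le C\delta^4 . \tag{6.1}
$$
Below, $O(\delta^j)$ refers to a Sobolev norm whose order can be made as large as needed by increasing $N$. By (2.2) and (6.1), $\partial_t\eta$ and $\partial_t\nabla\phi$ are $O(1)$.

Let $u=u^{\rm WW}$, and let $W$ and $u_2$ be formed from it. Since $u=\nabla\phi+O(\delta^2)$, definition (2.3) gives
$$
\nabla\phi+\delta^2\nabla\Phi_1(z)=u+\delta^2u_2(z)+O(\delta^4).
$$
Together with (6.1), this shows that the first equation of (1.1) holds up to $O(\delta^4)$.

At $z=\eta$ we have $(\nabla\Phi_1)(\eta)=W(\eta)\nabla\eta+O(\delta^2)$. Hence
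$$
\begin{aligned}
\nabla\phi&=u+\delta^2u_2(\eta)-\delta^2W(\eta)\nabla\eta+O(\delta^4)\\
&=u+\delta^2u_2(0)-\delta^2\nabla\!\int_0^\eta W\,dz+O(\delta^4).
\end{aligned}\tag{6.2}
$$
The remainder is $\delta^4$ times a differential polynomial in $(\eta,\nabla\phi)$, so its time derivative is also $O(\delta^4)$. Therefore
$$
\begin{aligned}
\partial_t\nabla\phi&=\partial_tu+\delta^2V_1-\delta^2\nabla\bigl(W(\eta)\partial_t\eta\bigr)+O(\delta^4),\\
\tfrac12|\nabla\phi|^2&=\tfrac12|u|^2+\delta^2u\cdot u_2(\eta)-\delta^2W(\eta)\,u\cdot\nabla\eta+O(\delta^4).
\end{aligned}
$$
Both $\partial_t\eta+u\cdot\nabla\eta$ and $\Lambda\phi+\nabla\eta\cdot\nabla\phi$ equal $-W(\eta)+O(\delta^2)$. The gradient of the second equation in (2.2) thus becomes
$$
\partial_tu+\tfrac12\nabla|u|^2+\nabla\eta+\delta^2(V_1+V_2)=O(\delta^4).
$$
Since $\operatorname{curl}u_2(0)=\omega_2$, the curl of (6.2) gives $\omega=-\delta^2\omega_2+O(\delta^4)$. Using $(u\cdot\nabla)u=\frac12\nabla|u|^2+\omega u^\perp$, we conclude that $U^{\rm WW}$ satisfies (1.1) with right-hand sides
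$$
f_1=O(\delta^4),\qquad f_2=(\kappa-1)\delta^2\omega_2u^\perp+O(\delta^4).
$$

Put $j=4$ if $\kappa=1$, or $n=1$, or $z_r$ is constant, and put $j=2$ otherwise. Lemma 4.1 with $m+1$ in place of $m$ gives
$$
\partial_tU^{\rm WW}-\mathscr G(U^{\rm WW})=\bigl(f_1,\ \mathscr T^{-1}(f_2-\beta\delta^2Gf_1)\bigr)=O(\delta^j)\quad\text{in }X^m .
$$
Let $M_0-1$ be a bound for $U^{\rm WW}$ in $X^m$, and let $T_1$ be the time given by Theorem 2.1 for $M_0$ and $c_0/2$. On $[0,T_1]\cap[0,T]$, Lemma 5.2 with $l=m$ gives $\|U-U^{\rm WW}\|_{X^m}\le C\delta^j$.

If $T_1<T$ and $\delta$ is small, then $U(T_1)$ again satisfies the hypotheses of Theorem 2.1 with the same constants. Repeating the argument at most $1+T/T_1$ times proves Theorem 2.2. $\square$

## 7. Nonexistence of solutions

In this section we prove Theorems 2.3 and 2.4. Testing an equation against oscillating approximate solutions goes back to P. D. Lax [15]; for nonexistence results for nonlinear first order systems see G. Métivier [19]. We need a version for systems of mixed order with an arbitrary loss of derivatives, and we give its proof.

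Let $\mathscr F(U)=0$ denote the system formed by the first equation of (1.1) and by the divergence and the curl of the second. Linearize it at $U$, and write the perturbation as $(\zeta,\nabla\psi_1+\nabla^\perp\psi_2)$. This gives an operator
$$
\mathscr L=\mathscr L_0\partial_t+\mathscr L_1\qquad\text{acting on }w=(\zeta,\psi_1,\psi_2),
$$
where $\mathscr L_0$ and $\mathscr L_1$ are differential operators in $x$.

Suppose that there are integers $r_i,r'_l\ge0$ and $j\ge1$ such that the $(i,l)$ entries of $\mathscr L_0$ and $\mathscr L_1$ have orders at most $r_i+r'_l$ and $r_i+r'_l+j$, respectively. Let $L_0(x,\xi)$ and $L_1(x,\xi)$ be the symbols, at $t=0$, of the terms of exactly these orders.

**Lemma 7.1.** *For each $\ell$ there is $s_0$ such that the following holds for $s\ge s_0$. Let $\mathscr O\subset H^{s+\ell}$ be open. Suppose that, for data in $\mathscr O$, the coefficients of $L_0$ and $L_1$ are given by continuous maps from $\mathscr O$ to the bounded continuous functions. Suppose also that for every $U_0\in\mathscr O$ there are a point $x_0$ and a unit vector $\nu$ at which $L_0$ is invertible and $-L_0^{-1}L_1$ has an eigenvalue with positive real part. Then $\mathscr S_s\cap\mathscr O$ is meagre in $H^{s+\ell}$.*

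**Proof.** For a positive integer $N$, let $\mathscr S_{s,N}$ consist of the data in $\mathscr O$ that have a solution on $[0,T]$, $T=1/N$, of norm at most $N$ in $W^{2,\infty}(0,T;H^s)$. It suffices to show that this set is nowhere dense.

Suppose that it is dense in a ball contained in $\mathscr O$. We may assume that the centre $U_*$ has compactly supported Fourier transform. Let $(x_0,\nu)$ correspond to $U_*$. Consider solutions as above with data near $U_*$, and let $\lambda$ be a large parameter. All estimates below are uniform over these solutions. The letter $d$ denotes exponents that depend only on the orders of the system.

*Step 1: the high frequencies almost solve the linearized equation.* Put $U^\flat=\chi(D/(\epsilon\lambda))U$ and $U^\sharp=U-U^\flat$, with $\epsilon>0$ small and fixed, and let
$$
w=(\eta^\sharp,\ \Delta^{-1}\nabla\cdot u^\sharp,\ \Delta^{-1}\operatorname{curl}u^\sharp).
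$$
Then $w$ and $\partial_tw$ are $O(\lambda^{d-s})$ in $H^{7}$. Since $\mathscr F$ is polynomial and $\mathscr F(U)=0$, Taylor's formula gives
$$
\mathscr Lw=-\mathscr F(U^\flat)+O(\lambda^{d-2s})\quad\text{in }L^\infty(0,T;L^2).
$$
For small $\epsilon$, every product of derivatives of $U^\flat$ occurring in $\mathscr F(U^\flat)$ has its spectrum in $|\xi|\le\lambda/8$. The coefficients of these products are constants plus $H^\infty$ functions. With $P=1-\chi(2D/\lambda)$, it follows that $P\mathscr F(U^\flat)=O(\lambda^{-\infty})$. Hence
$$
\|\mathscr Lw\|\le C\lambda^{d-s},\qquad \|P\mathscr Lw\|\le C\lambda^{d-2s}. \tag{7.1}
$$

*Step 2: a decaying approximate solution of the adjoint equation.* Put $R=\operatorname{diag}(\lambda^{-r_i})$, $R'=\operatorname{diag}(\lambda^{-r'_l})$, and $\vartheta=\lambda^jt$. For $\Psi=e^{i\lambda\nu\cdot x}R\,y(x,\vartheta)$ supported near $x_0$ we have
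$$
\lambda^{-j}e^{-i\lambda\nu\cdot x}R'\mathscr L^*\Psi=-L_0^*\bigl(\partial_\vartheta-\mathsf N(x)\bigr)y+\mathscr Ey,\qquad
\mathsf N=(L_0^*)^{-1}L_1^* ,
$$
with the symbols evaluated at $\xi=\nu$. Here $\mathscr E$ is a differential operator of order at most $5$ in $x$ and at most $1$ in $\vartheta$. The coefficients of $\mathscr L$ are Lipschitz in $t$. Therefore the coefficients of $\mathscr E$, and their $x$-derivatives up to order $s-d$, are $O(\lambda^{-1}(1+\vartheta))$.

For the datum $U_*$, the matrix $\mathsf N(x_0)$ has an eigenvalue with negative real part. Choose $c>0$ so that it has an eigenvalue with real part less than $-3c$ and none with real part in $[-3c,-c]$. This persists for $x$ near $x_0$ and data near $U_*$. Let $\mathsf P(x)$ be the spectral projection for the eigenvalues with real part less than $-3c$.

Fix a smooth $g_0$ supported near $x_0$ such that $\mathsf Pg_0\not\equiv0$ for the datum $U_*$. Define $y_0=e^{\vartheta\mathsf N}\mathsf Pg_0$ and, with $f_i=(L_0^*)^{-1}\mathscr Ey_i$,
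$$
y_{i+1}(\vartheta)=\int_0^\vartheta e^{(\vartheta-\vartheta')\mathsf N}\mathsf Pf_i(\vartheta')\,d\vartheta'
-\int_\vartheta^{\lambda^jT}e^{(\vartheta-\vartheta')\mathsf N}(I-\mathsf P)f_i(\vartheta')\,d\vartheta' .
$$
The two kernels and their $x$-derivatives are bounded by $Ce^{-3c(\vartheta-\vartheta')}$ and $Ce^{c(\vartheta'-\vartheta)}$, respectively. By induction, $y_i$, $\partial_\vartheta y_i$, and their $x$-derivatives up to order $s-d(i+1)$ are bounded by $C\lambda^{-i}(1+\vartheta)^ie^{-2c\vartheta}$.

Take $y=y_0+\dots+y_{K-1}$, where $K$ will be chosen below and $s$ is sufficiently large depending on $K$. In $L^2$, uniformly in $t$, we obtain
$$
\mathscr L^*\Psi=O(\lambda^{d-K}),\qquad (1-P)\Psi=O(\lambda^{-K}),\qquad \mathscr L_0^*\Psi|_{t=T}=O(\lambda^{-\infty}).
$$
The second estimate holds because $y$ is bounded in $H^K$. Now integrate by parts in $\int_0^T(\mathscr Lw,\Psi)\,dt$ and use (7.1). For $s\ge K$ this gives
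$$
\bigl|(w,\mathscr L_0^*\Psi)|_{t=0}\bigr|\le C\lambda^{d-s-K}. \tag{7.2}
$$

*Step 3: choice of the data.* Take $g_1\in C_c^\infty$ such that $I_*=(g_1,L_0^*\mathsf Pg_0)$, computed for $U_*$, is not zero. Put
$$
w_\lambda=\lambda^{-s-\ell-2}\operatorname{Re}\bigl(e^{i\lambda\nu\cdot x}R'g_1\bigr).
$$
The corresponding perturbation $U_\lambda$ of $(\eta,u)$ is $O(\lambda^{-1})$ in $H^{s+\ell}$. By density there is $U_0\in\mathscr S_{s,N}$ with $\|U_0-U_*-U_\lambda\|_{s+\ell}\le e^{-\lambda}$. For its solution we have $w(0)=w_\lambda+O(\lambda^{-\infty})$ and
$$
\mathscr L_0^*\Psi|_{t=0}=e^{i\lambda\nu\cdot x}(R')^{-1}\bigl(L_0^*\mathsf Pg_0+O(\lambda^{-1})\bigr).
$$
By the continuity assumption and the Riemann–Lebesgue lemma,
$$
(w,\mathscr L_0^*\Psi)|_{t=0}=\tfrac12\lambda^{-s-\ell-2}\bigl(I_*+o(1)\bigr).
$$
For $K=\ell+d+3$ this contradicts (7.2) as $\lambda\to\infty$. $\square$

**Proof of Theorem 2.3.** Let $\mathscr O$ be the open set defined by (2.4). It is contained in a set $\mathscr U_3$ with constants depending only on $M_0$ and $c_0$. For small $\delta$, Lemma 4.1 shows that any solution satisfies $\partial_tU(0)=\mathscr G(U_0)$. By (4.5), $Y|_{t=0}$ depends continuously on $U_0$.

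Take $(r_i)=(0,1,0)$, $(r'_l)=(0,3,2)$, and $j=1$, omitting the last components if $n=1$. The order conditions follow from (3.1). The variables of Section 4 are $\hat p=i\rho^2k\hat\psi_1$ and $\hat q=\rho k\hat\psi_2$. The three rows in the proof of Lemma 4.2 are the rows of $\mathscr F$ multiplied by $1$, $(ik)^{-1}$, and $-\rho/k$. The terms discarded there are of lower order as $k\to\infty$.

Hence $L_0$ and $L_1$ are polynomial in $Y|_{t=0}$, the matrix $L_0$ is invertible, and $L_0^{-1}L_1(x,\nu)$ is similar to
$$
i\lim_{k\to\infty}k^{-1}\mathsf M[U_0](x,k\nu).
$$
By (4.8) the limit is a real matrix within $O(\delta)$ of $(u\cdot\nu)I+\lim_{k\to\infty}\mathsf M_0$. At a point where $3\theta^2-H^2>c_0$, the latter matrix has the eigenvalues $u\cdot\nu\pm i(Hc_1/b_1)^{1/2}$. Their imaginary parts are bounded away from zero in terms of $M_0$ and $c_0$.

For small $\delta$ the limit therefore has a pair of nonreal conjugate eigenvalues. Thus $-L_0^{-1}L_1$ has an eigenvalue with positive real part, and Lemma 7.1 applies. $\square$

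**Proof of Theorem 2.4.** The curl of the second equation in (1.1) is
$$
\partial_t(\omega+\delta^2\nabla z_r\times G)+\nabla\cdot\bigl(\omega u+\kappa\delta^2(\omega\bar u_2+\omega_2u)\bigr)=0 .
$$
By this identity and (3.1), the entries of $\mathscr L_0$ and $\mathscr L_1$ have orders at most
$$
\begin{pmatrix}0&0&0\\1&4&3\\1&3&2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&4&3\\2&5&4\\2&4&3\end{pmatrix},
$$
respectively. We take $(r_i)=(r'_l)=(0,2,1)$ and $j=2$. Then only the $(1,2)$ and $(1,3)$ entries of $\mathscr L_1$ contribute to $L_1$.

At a unit vector $\nu$ put $B'=-\psi_1$, $v_\perp=i\psi_2$, and $G_\perp=\nu^\perp\cdot G$, and define $h_\perp,z_\perp$ as in Section 4. The system $L_0\partial_tw+L_1w=0$, with frozen coefficients, reads
$$
\begin{cases}
\partial_t\zeta=\delta^2H(c_1B'+c_2h_\perp v_\perp),\\
\partial_t(b_1B'+b_2h_\perp v_\perp)=0,\\
\partial_t\bigl(v_\perp+\delta^2\beta G_\perp\zeta-\delta^2z_\perp(\theta B'+h_\perp v_\perp)\bigr)=0 .
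\end{cases}\tag{7.3}
$$
Its coefficients depend only on $U_0$, and they do so continuously.

Suppose that $H^2\ne\theta^2$ and put
$$
\Theta=1-\delta^2z_\perp h_\perp\frac{H-\theta}{H+\theta}.
$$
The determinant of $L_0$ is a nonzero multiple of $b_1\Theta$. If $\Theta\ne0$, the last two equations of (7.3) are satisfied by
$$
B'=-\frac{2h_\perp}{H+\theta}\,v_\perp,\qquad v_\perp=-\frac{\delta^2\beta G_\perp}{\Theta}\,\zeta .
$$
Since
$$
c_2-\frac{2c_1}{H+\theta}=\frac{H(3\theta-H)}{6(H+\theta)},
$$
the first equation becomes $\partial_t\zeta=\gamma\zeta$, where
$$
\gamma=-\,\delta^4\beta\,\frac{H^2(3\theta-H)}{6(H+\theta)\,\Theta}\,(\nu\times\nabla h)(\nu\times G). \tag{7.4}
$$
Thus $\gamma$ is an eigenvalue of $-L_0^{-1}L_1$. The growth rate at the wave vector $k\nu$ is $\gamma k^2$ to leading order.

Fix $x_0$ with $\nabla h(x_0)\ne0$. Let $\mathscr O$ be the set of data for which
$$
H\,(H^2-\theta^2)\,(3\theta-H)\,(\nabla h\times G)\ne0\quad\text{at }x_0 .
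$$
The left-hand side is a polynomial in $U_0$ and finitely many of its derivatives at $x_0$. None of its factors vanishes identically. For the first three this follows from $0\le\sigma<1$ and $(\sigma,\beta)\ne(\frac13,\frac13)$. For the last, take $u$ and its second derivatives equal to zero at $x_0$. Then $\nabla h\times G=\sum_i(\partial_ih)\,\nabla h\times\nabla u_i$, which can be given any value. Hence $\mathscr O$ is open and dense in $H^{s+\ell}$.

Let $U_0\in\mathscr O$, and rotate $\nu$ through the direction of $\nabla h(x_0)$. Near this direction $\Theta$ is close to $1$ and $\nu\times G$ does not vanish, whereas $\nu\times\nabla h$ changes sign. Therefore $L_0$ is invertible and $\gamma>0$ for some $\nu$.

By Lemma 7.1 the set $\mathscr S_s\cap\mathscr O$ is meagre. Since the complement of $\mathscr O$ is nowhere dense, Theorem 2.4 follows. $\square$
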